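\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MCD}{\textup{\textsc{MCD}}}
\newcommand{\RSA}{\textup{\textsc{RSA}}}
\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\Bands}{\textup{\textsc{Bands}}}
\newcommand{\Tails}{\textup{\textsc{Tails}}}
\newcommand{\tail}{\textup{\textsc{tail}}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}

\title{A constant approximation for Multimedia Content Distribution\\ in every undirected network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em Multimedia Content Distribution} problem ($\MCD$) of Papadimitriou et al., also studied as the {\em dynamic servers} problem, asks for the cheapest Steiner arborescence in the product of a network and the time axis.
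Constant approximations were known for lines (Charikar et al., SODA 1998) and for grids (Bar-Yehuda et al., ICALP 2012).
For general networks, the best known ratio was logarithmic, even with a single storage price.
We give a deterministic polynomial time $75$-approximation for every undirected network.
The price of storage may depend arbitrarily on the node and on the time.
In the same generality, we give an online algorithm with the optimal competitive ratio $O(\log N)$, where $N$ is the number of requests.
If the links are directed, or if their costs change with time, then no constant approximation exists unless $P=NP$.
\end{abstract}

\paragraph*{Keywords: Approximation Algorithm, Online Algorithm, Steiner Arborescence, Video-on-Demand}

\section{Introduction}

Many network design problems become directed once time is taken into account.
A link carries a file in either direction, but a cache carries it only from the past to the future.
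A plan for distributing a file over time is therefore a Steiner arborescence in a graph that has one layer for each time step.
For Steiner arborescences in arbitrary directed graphs, a constant approximation is impossible unless $P=NP$, while for undirected Steiner trees it is elementary.
We show that when time is the only source of direction, the problem stays on the undirected side of this divide.

\paragraph*{The {\em MCD} problem:}
A title is initially held by one node of a network.
Each request names a node and a time at which that node needs the title.
Sending a copy over a link has a cost, and so does keeping a copy at a node for one time step.
Any node that has a copy may keep it or forward it.
The goal is to serve all $N$ requests at the least total cost.
The problem was introduced by Papadimitriou, Ramanathan, and Rangan \cite{PRR94,PRR95} for video-on-demand.
It arose again in the maintenance of kinematic structures \cite{HLM96}, and Charikar, Halperin, and Motwani \cite{CHM98} studied it as the dynamic servers problem.
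A formal definition appears in Section~\ref{sec:prelim}.

\paragraph*{The {\em online} version of {\em MCD}:}
Each request is revealed only when its time comes, and past decisions cannot be changed.
In particular, the algorithm must decide where to keep copies before it knows where they will be needed.

\paragraph*{Additional Related works.}
The ratios quoted here for $\MCD$ assume that all nodes charge the same storage price.
Offline, Charikar et al.\ \cite{CHM98} gave a constant approximation for the line, and Bar-Yehuda, Kantor, Kutten, and Rawitz \cite{BKKR12} gave one for grids.
For general networks, these two papers give online algorithms whose ratios are logarithmic in the number of requests or in the normalized diameter.
To the best of our knowledge, no better ratio was known offline.

On a line, $\MCD$ is a discrete form of the Rectilinear Steiner Arborescence problem ($\RSA$) or of its symmetric variant, according to whether the line is directed.
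$\RSA$ has a $2$-approximation \cite{RSHS92} and a PTAS \cite{LR00}.
Berman and Coulston \cite{BC97} studied both variants online.
Kantor and Kutten determined their deterministic competitive ratios, which are $\Theta(\sqrt{\log N})$ for the symmetric variant \cite{KK14} and $\Theta(\frac{\log N}{\log\log N})$ for $\RSA$ \cite{KK15}.

Our linear program resembles those used for {\em inventory routing}, where trees rooted at a depot serve clients ahead of their deadlines.
Nagarajan and Shi \cite{NS16} and Bosman and Olver \cite{BO20} rounded such programs by sampling trees, with ratios $O(\frac{\log T}{\log\log T})$ and $O(\log\log T)$, respectively, for $T$ time steps.
Our rounding uses a feature that inventory routing lacks: a client that was served early can pass the title on.

\paragraph*{On the relation between this paper and \cite{KK15}.}
The core of \cite{KK15} is a constant approximation for the directed line.
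That algorithm is {\em pseudo online}: it handles the requests one by one and never removes anything, but it may add storage in the past.
Its analysis, like those of \cite{CHM98,BKKR12}, charges the requests to disjoint balls in the network$\times$time graph.
We ask whether the constant ratio survives in an arbitrary undirected network.
A pseudo online algorithm cannot achieve this.
If all requests have the same time, it is an online Steiner tree algorithm, and so its ratio is $\Omega(\log N)$ \cite{IW91}.
Our offline algorithm therefore takes a different path.
Our online algorithm does use the balls, and the ``tails'' of stored copies, of these papers.

\paragraph*{Our Contributions.}
The main result is a deterministic polynomial time $75$-approximation for $\MCD$ in every undirected network, with arbitrary storage costs (Theorem~\ref{thm:main}).
The proof has two parts.
First, at a loss of a factor of $5$, every delivery can be made to start {\em at a request, at the time of that request}.
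Any solution must have a copy there anyway, so deliveries can then be chosen independently of each other.
Second, we round the resulting covering program at a loss of a factor of $15$.
The rounding works in rounds, and it offers each request its earliest options first.
A request served in one round is then a valid source for all its options in later rounds.
This makes the cost of the rounds decrease geometrically.

The rounding relies on three known tools: the filtering of Lin and Vitter \cite{LV92}, an arborescence packing theorem \cite{BFJ95,PS15}, and the method of conditional expectations.
Geometric decrease under repeated sampling also drives the Steiner tree algorithm of Byrka et al.\ \cite{BGRS13}.

We also extend the logarithmic online bound of \cite{CHM98,BKKR12} to arbitrary storage costs (Theorem~\ref{thm:online}).
Together with known lower bounds, this determines both the offline and the online ratio of $\MCD$ in general networks up to constant factors.
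We do not claim that $75$ is close to the best constant.

\paragraph*{Paper Structure.}
Section~\ref{sec:prelim} fixes the model.
Section~\ref{sec:schedules} reduces $\MCD$ to a covering problem, and Section~\ref{sec:bands} presents and analyzes the rounding algorithm $\Bands$.
Section~\ref{sec:online} deals with the online problem.
Section~\ref{sec:lower} collects the lower bounds.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{The network$\times$time graph} (following \cite{PRR95}).
The network is a connected undirected graph $G=(V,E)$ whose links have nonnegative integer costs.
Let $d(u,v)$ be the cost of a shortest path between $u$ and $v$.
The time steps are $0,1,\dots,T$.
For $t<T$, the {\em storage cost} $c(v,t)$ is a nonnegative integer or $\infty$.
We assume that at each time, some node has a finite storage cost.

The directed graph $\calL$ has a {\em replica} $(v,t)$ for every node $v$ and time $t$.
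For every link $\{u,v\}$ and time $t$, it has two {\em horizontal} arcs between $(u,t)$ and $(v,t)$, one in each direction, each with the cost of the link.
For $t<T$, it has a {\em vertical} arc from $(v,t)$ to $(v,t+1)$ of cost $c(v,t)$.
Let $D(p,q)$ be the cost of a cheapest directed path from replica $p$ to replica $q$.

\paragraph*{The $\MCD$ problem.}
The input includes an {\em origin} $r_0=(v_0,t_0)$ with $t_0=0$, and {\em requests} $r_j=(v_j,t_j)$ for $j=1,\dots,N$.
The requests are numbered so that $t_1\le\dots\le t_N$, and we often refer to $r_j$ by its index $j$.
A feasible solution is a set of arcs of $\calL$ that contains a directed path from $r_0$ to every request.
Its cost is the sum of the costs of its arcs.
The least cost of a feasible solution is denoted by $\opt$.

\paragraph*{Online $\MCD$.}
The network and all the costs are known in advance, and the requests of time $t$ are revealed one by one during step $t$.
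During that step, the algorithm may add only horizontal arcs of time $t$.
At the end of the step, it chooses the vertical arcs from time $t$ to time $t+1$.
Each request must be served when it is revealed.
The cost is counted until $r_N$ is served.

\paragraph*{General definitions and notations.}
To {\em deliver from $u$ to $v$ at time $t$} is to add the horizontal arcs, at time $t$, of a shortest path from $u$ to $v$.
This costs at most $d(u,v)$.
The {\em projection} of a directed path of $\calL$ is the walk in $G$ obtained by ignoring time.
Its length is the cost of the horizontal arcs of the path.
Since the links are undirected and their costs are fixed, the projection may be traversed at any time, and in either direction, at that cost.
The following is immediate.

\begin{observation}
\label{obs:proj}
Let $P$ be a directed path from $(u,s)$ to $(v,t)$ whose projection has length $w$.
Then $P$ contains a replica of every time between $s$ and $t$.
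Every replica $(x,\tau)$ of $P$ satisfies $d(u,x)+d(x,v)\le w$.
\end{observation}

\section{Schedules, a restricted form of solutions}
\label{sec:schedules}

In an optimal solution, a delivery may start at a cache that was filled from another cache, and so on, through many levels.
This section removes these dependencies.

A {\em route} is a sequence $Q=(k;\,j_1,\dots,j_m)$ of distinct indices with $j_1,\dots,j_m>k\ge 0$.
We call $k$ its {\em leader} and $j_1,\dots,j_m$ its {\em clients}.
Its length is
\[
|Q|=d(v_k,v_{j_1})+d(v_{j_1},v_{j_2})+\dots+d(v_{j_{m-1}},v_{j_m}).
\]
Deleting a client from a route does not increase its length.

Intuitively, the route is traversed at time $t_k$, starting with the copy at $r_k$.
Each client $j$ then has to keep the title until time $t_j$.
It may do so away from $v_j$, and it may move it between caches.
The cost of this is the {\em holding cost}
\[
H_{jk}=D\big((v_j,t_k),\,r_j\big),
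\]
which is finite by our assumptions.
A {\em schedule} is a set of routes with distinct leaders, such that every request is a client of exactly one route.
Its cost is the sum of the lengths of its routes, plus $H_{jk}$ for every client $j$ of a route led by $k$.

\begin{lem}
\label{lem:schedule}
There is a schedule of cost at most $5\cdot\opt$.
\end{lem}

\begin{proof}
Let $\calF$ be an optimal solution that is an arborescence rooted at $r_0$.
We split it into arc disjoint paths.
Let $P_0$ be the single replica $r_0$.
For $j=1,\dots,N$, let $q_j$ be the last replica on the path of $\calF$ from $r_0$ to $r_j$ that belongs to $P_0\cup\dots\cup P_{j-1}$.
Let $P_j$ be the part of that path from $q_j$ to $r_j$; it may have no arcs.
Choose an index $k<j$ with $q_j\in P_k$, and call $j$ a {\em child} of $k$.
Let $w_j$ and $s_j$ be the costs of the horizontal and of the vertical arcs of $P_j$.
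Then $\sum_j(w_j+s_j)\le\opt$.

The route of $k$ has the children of $k$ as its clients.
To order them, start at $v_k$ and walk backward along the projection of $P_k$.
When the walk reaches the node of $q_j$, for a child $j$, make a detour along the projection of $P_j$ to $v_j$ and back.
This gives a route of length at most $w_k+2\sum_j w_j$, where the sum is over the children of $k$.
Each request is a child of exactly one index.
Hence, the total length of the routes is at most $3\sum_jw_j$.

Now consider a child $j$ of $k$.
The time of $q_j$ is at most $t_k$, since $q_j\in P_k$.
Also, $t_k\le t_j$.
By Observation~\ref{obs:proj}, $P_j$ contains a replica $(x,t_k)$, and $d(v_j,x)\le w_j$.
Delivering from $v_j$ to $x$ at time $t_k$ and then following $P_j$ shows that $H_{jk}\le 2w_j+s_j$.
The cost of the schedule is thus at most $\sum_j(5w_j+s_j)$.
\end{proof}

\subsection{Fractional schedules}

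For each leader $k$, consider the complete directed graph on $\{k,\dots,N\}$ without the arcs that enter $k$.
The variable $z^k_{ij}$ indicates that $j$ comes right after $i$ in the route of $k$.
The variable $y_{jk}$ indicates that $j$ is a client of that route.
Write $z^k(\mathrm{in}(S))$ and $z^k(\mathrm{out}(S))$ for the sums of $z^k$ over the arcs that enter and that leave a set $S$.
The program minimizes $A+B$, where
\[
A=\sum_k\sum_{i,j}d(v_i,v_j)\,z^k_{ij}
\qquad\mbox{and}\qquad
B=\sum_{k<j}H_{jk}\,y_{jk},
\]
subject to $y,z\ge0$ and
\begin{align*}
\textstyle\sum_{k<j}y_{jk}&=1 &&\mbox{for all } j\ge1,\\
z^k(\mathrm{out}(\{j\}))\le z^k(\mathrm{in}(\{j\}))&=y_{jk} &&\mbox{for all } k<j,\\
z^k(\mathrm{in}(S))&\ge y_{jk} &&\mbox{for all } k \mbox{ and all } j\in S\subseteq\{k+1,\dots,N\}.
\end{align*}
The last constraints say that $z^k$ supports a flow of value $y_{jk}$ from $k$ to $j$.
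They can be written with polynomially many flow variables, so the program can be solved in polynomial time.
From now on, $y$, $z$, $A$ and $B$ refer to an optimal solution.
Every schedule gives a feasible solution of the same cost.
Hence, by Lemma~\ref{lem:schedule},
\begin{equation}
\label{eq:lp}
A+B\le 5\cdot\opt.
\end{equation}

To obtain routes from $z$, we use a theorem of Bang-Jensen, Frank, and Jackson \cite{BFJ95}, in the weighted polynomial time version of Post and Swamy \cite{PS15}.
We state it after scaling the weights.

\begin{theorem}[\cite{BFJ95,PS15}]
\label{thm:packing}
Consider a directed graph with a root $k$ and nonnegative rational arc weights $z$.
Assume that $z(\mathrm{in}(\{j\}))\ge z(\mathrm{out}(\{j\}))$ for every vertex $j\ne k$.
Let $\lambda(j)$ be the value of a maximum flow from $k$ to $j$ under the capacities $z$.
One can find in polynomial time arborescences rooted at $k$ (not necessarily spanning), with positive rational weights that sum to $1$, such that
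(1) the arborescences that contain an arc $e$ have total weight at most $z_e$; and
(2) those that contain a vertex $j\ne k$ have total weight at least $\min\{1,\lambda(j)\}$.
\end{theorem}

\begin{lem}
\label{lem:routes}
One can find in polynomial time a list of routes $Q$ with weights $x_Q>0$, such that $\sum_Qx_Q|Q|\le 2A$ and, for all $k<j$, the routes with leader $k$ and client $j$ have total weight $y_{jk}$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:packing} to each $z^k$.
The arborescences that contain $j$ have total weight at least $y_{jk}$, since $\lambda(j)\ge y_{jk}$ and $y_{jk}\le1$.
Their total weight is also at most $y_{jk}$, since each of them uses an arc that enters $j$.
List the vertices of each arborescence in depth first order.
This gives a route whose length is at most twice that of the arborescence.
\end{proof}

\section{Algorithm $\Bands$}
\label{sec:bands}

Let us begin with some intuition.
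Sampling the routes according to their weights costs $O(A)$ in length, and serves each request with a constant probability.
Repeating this until everybody is served would lose a factor of $\log N$, since a route is as long for a few remaining clients as for all of them.

The remedy is to traverse only parts of a route.
Suppose that a route visits $i$ and then $j$, and that $i$ was already served by a route of an earlier time.
The copy that $i$ is holding can then be used to serve $j$.
If this were always so, we would pay only for the hops that {\em enter} unserved clients.
The expected cost of a round would then be proportional to the probability that a client is still unserved.

The difficulty is that $i$ may have been served by a route of a {\em later} time, whose copy comes too late.
To rule this out, each request sorts its routes by time, cuts the list into {\em bands}, and uses only its $\ell$'th band in round $\ell$.
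The bands shrink by a factor of $3$ per round, so the sampling rate has to grow by a factor of $3$.
The probability of being unserved drops by a factor of $9$, which more than compensates.

The algorithm first prepares the bands.

\begin{itemize}
\item[(B1)] Compute the weighted routes of Lemma~\ref{lem:routes}.

\item[(B2)] For each request $j$, let $h_j=3\sum_{k<j}H_{jk}\,y_{jk}$.
Delete $j$ from every route whose leader $k$ has $H_{jk}>h_j$.
(Routes that become equal remain separate items of the list.)

\item[(B3)] For each request $j$, sort the routes that still have $j$ as a client by nondecreasing leader.
In this order, give them consecutive half open intervals of lengths $x_Q$, starting at $0$.
For $\ell\ge 1$, call $j$ an {\em $\ell$-client} of $Q$ if the interval of $Q$ meets the band
\[
I_\ell=\Big[\tfrac23\big(1-3^{1-\ell}\big),\ \tfrac23\big(1-3^{-\ell}\big)\Big).
\]
Let $Q^\ell$ be the route obtained from $Q$ by keeping only its leader and its $\ell$-clients.
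The {\em predecessor} of an $\ell$-client is the index just before it in $Q^\ell$.
\end{itemize}

Let $\pi_\ell(Q)=\min\{1,\ 5\cdot3^{\ell-1}x_Q\}$, and let $L$ be the first $\ell\ge1$ such that $\pi_\ell(Q)=1$ for all $Q$.
The weights have polynomially many bits, so $L$ is polynomial in the size of the input.
Let $U_\ell$ be the set of requests that are still unserved when round $\ell$ starts, with $U_1=\{1,\dots,N\}$.
For $\ell=1,\dots,L$, Algorithm $\Bands$ performs the following.

\begin{itemize}
\item[(B4)] Choose each route $Q$ independently with probability $\pi_\ell(Q)$.

\item[(B5)] For each chosen route $Q$, with leader $k$, and each $\ell$-client $j\in U_\ell$ of $Q$, with predecessor $i$:
\begin{itemize}
\item[(a)] If $i\ne k$ and $i\notin U_\ell$, take a replica $(x,t_k)$ on the holding path of $i$ (see step (B6)), and deliver from $x$ to $v_i$ at time $t_k$.
\item[(b)] Deliver from $v_i$ to $v_j$ at time $t_k$.
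\end{itemize}

\item[(B6)] For each $j\in U_\ell$ that is an $\ell$-client of a chosen route, pick one such route, and let $k$ be its leader.
Add a cheapest path from $(v_j,t_k)$ to $r_j$, and call it the {\em holding path} of $j$.
Request $j$ is now {\em served}, that is, $j\notin U_{\ell+1}$.
\end{itemize}

\subsection{Analysis of $\Bands$}

We start with the two properties of the bands.

\begin{observation}
\label{obs:bands}
For every request $j$, the following hold.
\begin{itemize}
\item[(P1)] The routes of which $j$ is an $\ell$-client have total weight at least $\frac49\cdot3^{1-\ell}$ and at most $1$.
\item[(P2)] If $j$ is an $\ell'$-client of $Q'$ and an $\ell$-client of $Q$, where $\ell'<\ell$, then the leader of $Q'$ is not larger than the leader of $Q$.
\end{itemize}
\end{observation}

\begin{proof}
Before step (B2), the routes with client $j$ have total weight $1$.
By Markov's inequality, that step deletes $j$ from routes of total weight at most $1/3$.
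Thus, the intervals of step (B3) cover $[0,2/3)$.
In particular, they cover $I_\ell$, whose length is $\frac49\cdot3^{1-\ell}$.
This proves (P1).
Property (P2) holds since $I_{\ell'}$ lies to the left of $I_\ell$, and the intervals are sorted by leader.
\end{proof}

\begin{observation}
\label{obs:fetch}
The replica $(x,t_k)$ of step (B5a) exists, and $d(x,v_i)\le h_i/2$.
\end{observation}

\begin{proof}
Request $i$ was served in some round $\ell'<\ell$, by a route with some leader $k'$.
It is also an $\ell$-client of $Q$.
By (P2), $k'\le k<i$, so $t_{k'}\le t_k\le t_i$.
The holding path of $i$ runs from $(v_i,t_{k'})$ to $(v_i,t_i)$.
It costs $H_{ik'}$, which is at most $h_i$ by step (B2).
Now apply Observation~\ref{obs:proj}.
\end{proof}

\subsubsection{Feasibility}

A route may be used before its leader is served.
We have to show that this creates no circular dependency.

\begin{lem}
\label{lem:feasible}
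For every outcome of step (B4) that has positive probability, the solution of $\Bands$ is feasible.
\end{lem}

\begin{proof}
In round $L$ every route is chosen, and by (P1) every request is an $L$-client of some route.
Hence, every request is served in some round.

Call a replica {\em reachable} if the final solution has a directed path to it from $r_0$.
We claim the following.
If a route $Q$ with leader $k$ is chosen in round $\ell$, and $j\in U_\ell$ is an $\ell$-client of $Q$, then $(v_j,t_k)$ is reachable.
The proof is by induction on $k$, then on $\ell$, and then on the position of $j$ in $Q^\ell$.
Let $i$ be the predecessor of $j$.
By step (B5b), it suffices to show that $(v_i,t_k)$ is reachable.
Consider three cases.

\begin{itemize}
\item[{\bf Case 1.}] $i=k$.
If $k=0$, this replica is the origin.
Otherwise, request $k$ is served, in some round, by a route with a leader $k'<k$.
By induction, $(v_k,t_{k'})$ is reachable.
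The holding path of $k$ leads from there to $(v_k,t_k)$.

\item[{\bf Case 2.}] $i\ne k$ and $i\in U_\ell$.
Then $i$ is an earlier $\ell$-client of $Q$, and the induction hypothesis applies to it.

\item[{\bf Case 3.}] $i\ne k$ and $i\notin U_\ell$.
Then $i$ was served in a round $\ell'<\ell$, by a route with a leader $k'$.
By (P2), $k'\le k$.
By induction, $(v_i,t_{k'})$ is reachable, and so is the whole holding path of $i$.
Step (B5a) connects that path to $(v_i,t_k)$.
\end{itemize}

This proves the claim.
Consequently, every holding path starts at a reachable replica, and so every request is reachable.
\end{proof}

\subsubsection{The cost of the rounds}

For an $\ell$-client $j$ of a route $Q$, with predecessor $i$, define the {\em hop cost}
\[
a_\ell(j,Q)=
\begin{cases}
d(v_i,v_j) & \mbox{if $i$ is the leader of $Q$,}\\
d(v_i,v_j)+h_i/2 & \mbox{otherwise.}
\end{cases}
\]
If $j$ is not an $\ell$-client of $Q$, let $a_\ell(j,Q)=0$.
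Note that the hop costs do not depend on the random choices.
By Observation~\ref{obs:fetch}, step (B5) of round $\ell$ costs at most
\[
C_\ell=\sum_{Q\ \mathrm{chosen}}\ \sum_{j\in U_\ell}a_\ell(j,Q).
\]
Step (B6) costs at most $\sum_jh_j=3B$ over all the rounds together.

\begin{observation}
\label{obs:hops}
For every $\ell$, we have $\sum_Qx_Q\sum_ja_\ell(j,Q)\le 2A+\frac32B$.
\end{observation}

\begin{proof}
The distances in the hop costs of $Q$ add up to $|Q^\ell|\le|Q|$.
By Lemma~\ref{lem:routes}, they contribute at most $2A$.
An $\ell$-client $i$ is the predecessor of at most one client in $Q^\ell$.
By (P1), the terms $h_i/2$ therefore contribute at most $\sum_ih_i/2=\frac32B$.
\end{proof}

\begin{observation}
\label{obs:miss}
Whatever happened before round $\ell$, a request $j\in U_\ell$ remains unserved in that round with probability at most $1/9$.
\end{observation}

\begin{proof}
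Consider the routes of which $j$ is an $\ell$-client.
If one of them has $\pi_\ell(Q)=1$, then $j$ is served.
Otherwise, by (P1), none of them is chosen with probability
\[
\prod_Q\big(1-5\cdot3^{\ell-1}x_Q\big)\le\exp\big(-5\cdot3^{\ell-1}\cdot\tfrac49\cdot3^{1-\ell}\big)=e^{-20/9}<\tfrac19. \qedhere
\]
\end{proof}

The next lemma bounds the cost of the rounds, and also removes the randomness.

\begin{lem}
\label{lem:cost}
The choices of step (B4) can be made deterministically, in polynomial time, so that they form an outcome of positive probability and
\[
\sum_{\ell=1}^LC_\ell\le\tfrac{15}2\big(2A+\tfrac32B\big).
\]
\end{lem}

\begin{proof}
For each request $j$, let $W_{L+1}(j)=0$, and for $\ell=L,\dots,1$ let
\[
W_\ell(j)=\sum_Q\pi_\ell(Q)\,a_\ell(j,Q)+\tfrac19\,W_{\ell+1}(j).
\]
Intuitively, $W_\ell(j)$ bounds the expected future cost of the hops into $j$, if $j$ is unserved when round $\ell$ starts.
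Fix $U_\ell$, and consider the random variable
\[
X=C_\ell+\sum_{j\in U_{\ell+1}}W_{\ell+1}(j).
\]
By Observation~\ref{obs:miss}, $\mathbb{E}[X]\le\sum_{j\in U_\ell}W_\ell(j)$.

Suppose that the choices for some of the routes have been fixed.
The conditional expectation of $X$ can be computed exactly: $C_\ell$ is linear in the choices, and the probability that $j$ remains unserved is a product over its routes.
Choose all the routes with $\pi_\ell(Q)=1$.
Then decide on the other routes one at a time, without increasing the conditional expectation.
This yields
\[
C_\ell+\sum_{j\in U_{\ell+1}}W_{\ell+1}(j)\le\sum_{j\in U_\ell}W_\ell(j).
\]
Summing over $\ell$, and using $\pi_\ell(Q)\le5\cdot3^{\ell-1}x_Q$ and Observation~\ref{obs:hops}, we get
\[
\sum_{\ell=1}^LC_\ell\le\sum_jW_1(j)
=\sum_{\ell=1}^L9^{1-\ell}\sum_Q\pi_\ell(Q)\sum_ja_\ell(j,Q)
\le5\sum_{\ell\ge1}3^{1-\ell}\big(2A+\tfrac32B\big).
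\]
The lemma follows, since $\sum_{\ell\ge1}3^{1-\ell}=3/2$.
\end{proof}

With these choices, the solution is feasible by Lemma~\ref{lem:feasible}.
By Lemma~\ref{lem:cost} and Inequality~(\ref{eq:lp}), its cost is at most
\[
\tfrac{15}2\big(2A+\tfrac32B\big)+3B=15A+\tfrac{57}4B\le15(A+B)\le75\cdot\opt.
\]
This establishes the main result.

\begin{theorem}
\label{thm:main}
$\MCD$ has a deterministic polynomial time $75$-approximation in every undirected network, for arbitrary storage costs $c(v,t)$.
\end{theorem}

If every node $x$ has a fixed storage price $c(x)$, then the running time is polynomial even when the request times are given in binary.
Indeed, a cheapest path then does all its storing at one node, so
$D((u,s),(v,t))=\min_x\{d(u,x)+c(x)(t-s)+d(x,v)\}$ for $s<t$.
The algorithm uses $\calL$ only through such paths and through deliveries at request times.

\section{Algorithm $\Tails$, an optimal online algorithm}
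\label{sec:online}

With a single storage price, it is natural to keep a copy near a request for a time proportional to the cost of serving it \cite{CHM98,BKKR12,KK15}.
With arbitrary storage costs, the best place for that copy depends on how much we are willing to spend.
We therefore keep one copy for each scale of spending.

For a replica $p$ and a budget $b\ge0$, let $\tail(p,b)$ be a directed path from $p$, of cost at most $b$, that ends at the latest possible time.
The costs are integers, so the same path serves for all $b<1$.
To {\em reserve} a path is to add its arcs as soon as the online rules allow it.
Let $b_0=0$, and let $b_i=2^{i-1}$ for $i\ge1$.

\begin{itemize}
\item[(T1)] (The {\em spine}.) Initially, reserve $\tail(r_0,b_0)$.
Suppose that step $t<T$ is ending, and that the current spine path $\tail(r_0,b_i)$ ends at time $t$.
Deliver from its last node to a replica of $\tail(r_0,b_{i+1})$ of time $t$, and reserve the rest of that path.
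Repeat this until the spine continues beyond time $t$.

\item[(T2)] When $r_j$ arrives, deliver to $v_j$ from the closest node that has a copy at time $t_j$.
Let $\rho_j$ be the distance to that node.

\item[(T3)] Reserve $\tail(r_j,2^i)$ for every integer $i$ with $2^i\le\rho_j$.
\end{itemize}

\paragraph*{Analysis of $\Tails$.}
Steps (T2) and (T3) cost at most $3\rho_j$ for request $j$.

\begin{observation}
\label{obs:spine}
The spine costs at most $12\cdot\opt$, and $\rho_j\le3\cdot\opt$ for every $j$.
\end{observation}

\begin{proof}
Let $m$ be the least index with $b_m\ge\opt$, so that $b_m\le2\cdot\opt$.
The path $\tail(r_0,b_m)$ lasts at least until time $t_N$.
Hence, no later spine path is used before $r_N$ is served.
The paths used cost at most $\sum_{i\le m}b_i\le2b_m$.
By Observation~\ref{obs:proj}, moving from path $i$ to path $i+1$ costs at most $b_i+b_{i+1}$, and these moves cost at most $4b_m$ in total.
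Finally, the spine stays within distance $b_m$ of $v_0$, and $d(v_0,v_j)\le\opt$.
\end{proof}

For an integer $i$, say that request $j$ is in {\em class} $i$ if $2^{i+1}<\rho_j\le2^{i+2}$.

\begin{lem}
\label{lem:class}
The values $\rho_j$ of the requests in one class sum to at most $14\cdot\opt$.
\end{lem}

\begin{proof}
Let $k<j$ be requests in class $i$.
We first show that $D(r_k,r_j)>2^i$.
Otherwise, $\tail(r_k,2^i)$, which was reserved in step (T3), lasts at least until time $t_j$.
Its copy at that time is within distance $2^i$ of $v_k$, and $d(v_k,v_j)\le2^i$.
This gives $\rho_j\le2^{i+1}$, a contradiction.

Fix an optimal arborescence.
For a request $j$ of the class, let $X_j$ be the set of replicas on its path from $r_0$ to $r_j$ from which the rest of that path costs at most $2^{i-1}$.
Assume that some replica $p$ lies in both $X_k$ and $X_j$, where $k<j$.
The path from $p$ to $r_j$ contains a replica of time $t_k$.
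Starting at $r_k$, walk at time $t_k$ to the node of $p$, walk on to that replica, and then follow the path to $r_j$.
This costs at most $2^{i-1}+2^{i-1}$, contradicting $D(r_k,r_j)>2^i$.
So the sets $X_j$ are disjoint.

At most one of these sets contains $r_0$.
For each of the others, the arcs of the arborescence whose heads lie in $X_j$ cost more than $2^{i-1}$ in total.
Thus, the class has at most $1+2^{1-i}\cdot\opt$ requests, and their values sum to at most $2^{i+2}+8\cdot\opt$.
If the class is not empty, then $2^{i+2}\le6\cdot\opt$ by Observation~\ref{obs:spine}.
\end{proof}

The requests with $\rho_j\le\opt/N$ contribute at most $\opt$ to $\sum_j\rho_j$.
By Observation~\ref{obs:spine}, the others lie in at most $\log_2(3N)+2$ classes.
Lemma~\ref{lem:class} now gives the following.

\begin{theorem}
\label{thm:online}
Algorithm $\Tails$ is $O(\log N)$-competitive for $\MCD$ in every undirected network, for arbitrary storage costs that are known in advance.
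\end{theorem}

\section{Lower Bounds}
\label{sec:lower}

When $T=0$, $\MCD$ is the Steiner tree problem.
Hence, it is NP-hard to approximate within any ratio below $96/95$ \cite{CC08}, and every deterministic online algorithm has ratio $\Omega(\log N)$ \cite{IW91}.
Theorems~\ref{thm:main} and~\ref{thm:online} are therefore optimal up to constant factors.

Observation~\ref{obs:proj} and Lemma~\ref{lem:schedule} rely on two assumptions: links are undirected, and their costs do not change.
Standard reductions from set cover show that neither can be dropped.
We include them for completeness.

\begin{theorem}
If the links may be directed, or if their costs may depend on the time, then for every $\varepsilon>0$ it is NP-hard to approximate $\MCD$ within $(1-\varepsilon)\ln N$.
\end{theorem}

\begin{proof}
Set cover with $N$ elements is NP-hard to approximate within this ratio \cite{DS14}.
Create the origin $v_0$, a node for every set $S$, and a node $e_j$ for every element $j$.

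For directed links, let $T=0$.
Add a link of cost $1$ from $v_0$ to every set, and a link of cost $0$ from $S$ to $e_j$ whenever $j\in S$.
Requests at all the nodes $e_j$ give exactly the set cover instance.

For undirected links with changing costs, make all storage free, and add a node $u_{S,j}$ whenever $j\in S$.
The link $\{v_0,S\}$ costs $1$ at time $0$.
The link $\{S,u_{S,j}\}$ costs $0$ at time $2j-1$, and the link $\{u_{S,j},e_j\}$ costs $0$ at time $2j$.
At all other times, each link costs more than the number of sets.
The requests are $(e_j,2j)$.
A cover gives a solution whose cost is the size of the cover.

Conversely, consider a solution that uses no expensive link.
Node $u_{S,j}$ can have a copy at time $2j-1$ only if it gets it from $S$.
Therefore, $S$ can get its first copy only from $v_0$, at time $0$.
Node $e_j$ gets its first copy from some $u_{S,j}$, which got it from $S$.
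So the sets that receive a copy at time $0$ form a cover, whose size is at most the cost of the solution.
A solution that uses an expensive link costs more than the cover that takes all the sets.
\end{proof}

\end{document}
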